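# Decomposing simulated tempering with one triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Balasubramanian and Zhou bound the restricted spectral gap of simulated tempering in terms of the gaps of its component chains and of a projected chain. We give a half-page proof of this theorem, with a slightly better constant, that uses no result about Markov chains. We also give a short proof of their application to Gaussian mixtures, in a stronger form. It needs no truncation and no estimation of partition functions. The running time is polynomial in the dimension and does not depend on the smallest mixture weight.

## 1. Known results and what is new

Garg, Balasubramanian and Zhou [GBZ] prove two theorems.

* Their main theorem (Theorem 2 there) decomposes the restricted spectral gap of simulated tempering. It follows the state-space decompositions of [MR, JSTV] and the continuous-time mixture decomposition of Ge, Lee and Risteski [GLR]. The proof goes through their Lemmas 6–8. It splits the projected Dirichlet form in two and bounds each part using its own auxiliary law on four variables.
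* Their application (Theorem 5 there) concerns mixtures of Gaussians with a common covariance. In fixed dimension, simulated tempering with random walk Metropolis samples such a mixture in time $\mathrm{poly}(1/w_{\min},D,\kappa)\log^3(1/\varepsilon)$. The proof uses 21 further lemmas, and the bound is exponential in the dimension.

Zhou [Z] later gave another route. He constructs an auxiliary chain on triples (temperature, component, position), compares it with the tempering chain, and applies a state-space decomposition theorem derived from [JSTV]. This gives mixing times polynomial in the dimension for mixtures of translates of a strongly log-concave density. His bounds depend on $w_{\min}$ and on the weights of the temperature levels. Qin [Q1] places many decomposition theorems in one operator framework. In [Q2] he treats reversible chains with mixture targets, using different projected chains.

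This paper gives simpler proofs of both theorems of [GBZ].

1. **The decomposition theorem (Section 2).** We keep the standard splitting of a function into its component means and a remainder. The simplification is to extend the projected Dirichlet form to a bounded seminorm on functions of both label and position. One triangle inequality for this seminorm then proves the theorem. We need no auxiliary laws, no auxiliary chain and no earlier decomposition theorem.

2. **The Gaussian theorem (Section 3).** We fix the temperature weights by a formula, which removes the estimation stage. We work on all of $\mathbb R^d$, which removes the truncation. We also temper the mixture weights, so that $1/w_{\min}$ is replaced by the number $n\le 1/w_{\min}$ of components. The factor $\log^3(1/\varepsilon)$ becomes $\log^2(1/\varepsilon)$. The only non-elementary input is the classical Gaussian isoperimetric inequality.

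Polynomial dependence on the dimension is not itself new. The mixing bounds of [Z], which use level-dependent step sizes, depend better than ours on the dimension and on the separation of the modes.

## 2. The decomposition theorem

### Setting

Let $K$ be a Markov kernel with stationary law $\Pi$, and let $\Pi(\Omega^0)>0$. The restricted Dirichlet form and restricted variance are

$$
\mathcal E_K(g)=\frac12\iint_{\Omega^0\times\Omega^0}(g(\omega)-g(\omega'))^2\,\Pi(d\omega)K(\omega,d\omega'),
$$

$$
\operatorname{Var}_\Pi(g)=\frac12\iint_{\Omega^0\times\Omega^0}(g(\omega)-g(\omega'))^2\,\Pi(d\omega)\Pi(d\omega').
$$

The restricted spectral gap $\operatorname{SpecGap}_{\Omega^0}(K)$ is the infimum of their ratio over $g\in L^2(\Pi)$. If $m$ is the mean of $g$ under $\Pi(\cdot\mid\Omega^0)$, expanding the square gives

$$
\operatorname{Var}_\Pi(g)=\Pi(\Omega^0)\int_{\Omega^0}(g-m)^2\,d\Pi. \tag{1}
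$$

Fix a measurable set $\mathcal X^0\subseteq\mathcal X$. In this section, forms on $\mathcal X$ are restricted to $\mathcal X^0$, and forms on $[L]\times\mathcal X$ are restricted to $[L]\times\mathcal X^0$.

**The chain.** Let $L\ge2$ and $\lambda\in(0,1)$, and let $r_1,\dots,r_L>0$ sum to one. Let $M_i$ be a kernel on $\mathcal X$ whose stationary law $P_i$ has density $p_i$. Put $h_i=r_ip_i$. From $(i,x)$, the simulated tempering chain $M$ moves as follows.

* With probability $1-\lambda$, it updates $x$ using $M_i$.
* With probability $\lambda/2$ each, it proposes $i'=i\pm1$. It accepts with probability $\min\{1,h_{i'}(x)/h_i(x)\}$ if $i'\in[L]$, and rejects otherwise.

The stationary law $P$ has density $h_i(x)$. Writing $g_i=g(i,\cdot)$, the two kinds of move give $\mathcal E_M(g)=S+T$, where

$$
S=(1-\lambda)\sum_i r_i\,\mathcal E_{M_i}(g_i),\qquad
T=\frac\lambda2\sum_{i<L}\int_{\mathcal X^0}(g_i-g_{i+1})^2\min\{h_i,h_{i+1}\}. \tag{2}
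$$

The assumptions of [GBZ] are (A1)–(A3) below.

**(A1)** Each $p_i$ is a mixture $\sum_{j=1}^n w_{ij}p_{ij}$ of probability densities $p_{ij}$, with laws $P_{ij}$.

**(A2)** There are kernels $M_{ij}$ with stationary laws $P_{ij}$ such that, for all $i,j$ and all $v\in L^2(P_i)$,

$$
\sum_j w_{ij}\,\mathcal E_{M_{ij}}(v)\le C_1\mathcal E_{M_i}(v),\qquad
\operatorname{Var}_{P_{ij}}(v)\le C_2\,\mathcal E_{M_{ij}}(v).
$$

Put $\theta=P([L]\times\mathcal X^0)$ and $\phi=\min_{i,j}P_{ij}(\mathcal X^0)$. We take $\phi>0$, since otherwise there is nothing to prove.

Call $a=(i,j)$ a *label*, and put $h_a=r_iw_{ij}p_{ij}$, so that $h_i=\sum_jh_{ij}$. Labels of weight zero contribute nothing and are discarded. With the convention $0/0=0$, define the symmetric weights

$$
c_{ab}(x)=
\begin{cases}
(1-\lambda)\,h_a(x)h_b(x)/h_i(x), & a=(i,j),\ b=(i,k),\\
(\lambda/2)\min\{h_a(x),h_b(x)\}, & a=(i,j),\ b=(i\pm1,j),\\
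0,&\text{otherwise.}
\end{cases}
$$

The projected chain $\overline M$ on labels and its stationary law $\overline P$ are given by

$$
\overline P(a)=\frac1\theta\int_{\mathcal X^0}h_a,\qquad
\overline P(a)\overline M(a,b)=\frac1\theta\int_{\mathcal X^0}c_{ab}\quad(a\ne b). \tag{3}
$$

This is Definition 3 of [GBZ], multiplied through by $\overline P(a)$.

**(A3)** For every function $u$ of the label, $\operatorname{Var}_{\overline P}(u)\le C_3\,\mathcal E_{\overline M}(u)$. These two forms are unrestricted.

### Statement and proof

**Theorem 1.** *Assume (A1)–(A3), and put $\Lambda=\dfrac{C_1C_2}{\phi(1-\lambda)}$. Then $\operatorname{SpecGap}_{[L]\times\mathcal X^0}(M)\ge1/C$, where*

$$
C=\theta\max\Big\{3C_3,\ \Lambda\big(1+\tfrac32(1+\lambda)C_3\big)\Big\}.
$$

Theorem 2 of [GBZ] is the same statement with the larger number $2+\lambda$ in place of $\frac32(1+\lambda)$. (The factor $\mathcal E(g,g)$ printed in their constant is a typographical error.)

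**Proof.** For a family $u=(u_a)$ of functions on $\mathcal X^0$, indexed by labels, put

$$
\|u\|^2=\sum_a\int_{\mathcal X^0}u_a^2\,h_a,\qquad
[u]^2=\frac12\sum_{a,b}\int_{\mathcal X^0}(u_a-u_b)^2\,c_{ab}.
$$

Then $[\cdot]$ is a seminorm, being an $L^2$ norm of a linear function of $u$. By (3), $[u]^2=\theta\,\mathcal E_{\overline M}(u)$ when every $u_a$ is constant.

Regard $g\in L^2(P)$ as the family $g_{ij}=g_i$. Let $\bar g_{ij}$ be the mean of $g_i$ under $P_{ij}(\cdot\mid\mathcal X^0)$. We need three bounds.

(a) $[u]^2\le(1+\lambda)\|u\|^2$ *for every $u$.* Pairs of labels at the same level contribute at most $(1-\lambda)\|u\|^2$, because

$$
\frac12\sum_{j,k}(u_{ij}-u_{ik})^2\frac{h_{ij}h_{ik}}{h_i}
=\sum_ju_{ij}^2h_{ij}-\frac{(\sum_ju_{ij}h_{ij})^2}{h_i}.
$$

Pairs at adjacent levels contribute at most $2\lambda\|u\|^2$, because $(u_a-u_b)^2\min\{h_a,h_b\}\le2u_a^2h_a+2u_b^2h_b$ and each label has at most two such neighbours.

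(b) $[g]^2\le T$. Pairs at the same level contribute zero, and $\sum_j\min\{h_{ij},h_{i+1,j}\}\le\min\{h_i,h_{i+1}\}$.

(c) $\|g-\bar g\|^2\le\Lambda S$. By (1), the left side equals $\sum_{i,j}r_iw_{ij}\operatorname{Var}_{P_{ij}}(g_i)/P_{ij}(\mathcal X^0)$. Now apply (A2).

The triangle inequality, followed by $(s+t)^2\le3s^2+\frac32t^2$, gives

$$
[\bar g]^2\le\big([g]+[g-\bar g]\big)^2\le3T+\tfrac32(1+\lambda)\Lambda S.
$$

Let $m$ be the mean of $g$ under $P(\cdot\mid[L]\times\mathcal X^0)$. It is also the mean of $\bar g$ under $\overline P$. The family $g-\bar g$ is orthogonal to every family of constants. So (1), Pythagoras, (c) and (A3) give

$$
\frac{\operatorname{Var}_P(g)}\theta
=\|g-\bar g\|^2+\|\bar g-m\|^2
\le\Lambda S+C_3[\bar g]^2
\le\frac C\theta\,(S+T).\qquad\blacksquare
$$

## 3. Gaussian mixtures

### Statement

Let $P^*$ have density proportional to $e^{-f}$ on $\mathbb R^d$, where

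$$
e^{-f(x)}=\sum_{j=1}^nw_je^{-U_j(x)},\qquad U_j(x)=\tfrac12(x-\mu_j)^\top\Sigma^{-1}(x-\mu_j),
$$

and the weights $w_j>0$ sum to one. Let $\gamma_{\min}$ and $\gamma_{\max}$ be the extreme eigenvalues of $\Sigma$, and put

$$
\kappa=\frac{\gamma_{\max}}{\gamma_{\min}},\qquad
D=\max\Big\{\max_j|\mu_j|,\sqrt{\gamma_{\min}}\Big\},\qquad
\rho=\frac D{\sqrt{\gamma_{\min}}}\ge1.
$$

As in [GBZ], the algorithm can evaluate $f$ and may be tuned using these scalar parameters. It does not know the means or the weights.

The STMH chain $M^*$ of [GBZ, Definition 4] is the simulated tempering chain with stationary density proportional to $e^{-\beta_if(x)}/\widehat Z_i$. Its local kernels are random walk Metropolis with proposal $N(x,\eta I)$. We choose

$$
L=2+\lfloor2d\log\rho\rfloor,\quad
\beta_i=e^{-(L-i)/d},\quad
\widehat Z_i=\beta_i^{-d/2},\quad
\eta=\frac{\gamma_{\min}}d,\quad
\lambda=\frac12. \tag{4}
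$$

Then $\beta_L=1$ and $1/(e\rho^2)\le\beta_1\le1/\rho^2$.

A *run* starts at level $1$ with position drawn from $N(0,\frac{\gamma_{\min}}{2\beta_1}I)$ and takes $N$ steps. The sampler makes $R$ independent runs. It returns the final position of the first run that ends at level $L$, or $0$ if there is none.

**Theorem 2.** *With the parameters (4), the unrestricted spectral gap of $M^*$ is at least*

$$
\Gamma=\frac{10^{-6}}{n\,d\,\kappa\,\rho^2L^2}.
$$

*For every $\varepsilon\in(0,1)$ there are explicit $N$ and $R$ for which the output law is within $\varepsilon$ of $P^*$ in total variation, and*

$$
NR=O\Big(n^2d\,\kappa\,\rho^2L^3\,\Big(d\log(2\kappa)+\log\frac{nL}\varepsilon\Big)\log\frac4\varepsilon\Big).
$$

*The implied constant is absolute.*

As in [GBZ], total variation is normalised as an $L^1$ distance. A step costs at most one new evaluation of $f$ and $O(d)$ other operations. The number $n$ enters the sampler only through $N$ and $R$, and any upper bound on it, such as $1/w_{\min}$, may be used instead.

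Theorem 2 therefore contains Theorem 5 of [GBZ]. In that theorem, too, $D$ is to be measured against $\sqrt{\gamma_{\min}}$: the explicit bound in their Appendix C contains a factor at least $\rho^d$.

From now on we rescale space so that $\gamma_{\min}=1$. Thus $I\preceq\Sigma\preceq\kappa I$, $|\mu_j|\le\rho$ and $\eta=1/d$. All forms are now unrestricted, and $q_x$ denotes the density of $N(x,I/d)$.

### A single Gaussian

Up to the constant, the next lemma is a special case of a theorem of Andrieu, Lee, Power and Wang [ALPW]. We prove it in full. The overlap estimate follows their argument. We then replace their conductance step by a pointwise inequality of the kind used by Hajłasz [H].

Let $\Phi$ be the standard normal distribution function, and let $A^\delta$ be the open $\delta$-neighbourhood of $A$. The Gaussian isoperimetric inequality [Bo, ST], after an affine change of variables, says the following. If $\nu$ is a Gaussian law with covariance at most $s^2I$, then every Borel set $A$ satisfies

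$$
\nu(A^\delta)\ge\Phi\big(\Phi^{-1}(\nu(A))+\delta/s\big). \tag{5}
$$

**Lemma 3.** *Let $\nu$ be a Gaussian law with covariance between $I$ and $s^2I$. Let $K$ be the Metropolis kernel for $\nu$ with proposal $q_x$. Then $\operatorname{Var}_\nu(g)\le6250\,d\,s^2\,\mathcal E_K(g)$ for all $g\in L^2(\nu)$.*

**Proof.** Write $\nu$ also for the density. Put $\alpha_x(z)=\min\{1,\nu(z)/\nu(x)\}$ and $k_x=\alpha_xq_x$.

*Overlap.* We have $\nu(x+v)\nu(x-v)\ge\nu(x)^2e^{-|v|^2}$. So at least one of the two moves $\pm v$ is accepted with probability at least $e^{-|v|^2/2}$. Symmetry of the proposal and Jensen's inequality give $\int k_x\ge\frac12e^{-1/2}>0.3$.

Let $|x-y|\le\delta:=1/(4\sqrt d)$, and suppose without loss of generality that $\nu(y)\le\nu(x)$. Then $\alpha_y\ge\alpha_x$, so

$$
\min\{k_x,k_y\}\ge\alpha_x\min\{q_x,q_y\}\ge k_x-(q_x-q_y)^+.
$$

Also $\int(q_x-q_y)^+\le2\Phi(1/8)-1<0.1$. Hence $\min\{k_x,k_y\}$ has mass at least $1/5$.

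For $u\in L^2(\nu)$, put $G(x)=\big(5\int(u(z)-u(x))^2k_x(z)\,dz\big)^{1/2}$. With norms taken in $L^2(\nu)$, we have $\|G\|^2=10\,\mathcal E_K(u)$. The triangle inequality in $L^2(\min\{k_x,k_y\})$ gives

$$
|u(x)-u(y)|\le G(x)+G(y)\qquad\text{whenever }|x-y|\le\delta. \tag{6}
$$

*Expansion.* Since $\Phi$ is log-concave, $\Phi(t+\delta/s)/\Phi(t)$ is nonincreasing in $t$. So for $\nu(A)\le\frac12$, inequality (5) gives

$$
\nu(A^\delta)\ge2\Phi(\delta/s)\,\nu(A)\ge(1+\tau)^2\nu(A),\qquad\tau=\frac\delta{3s}.
$$

The last step uses $2\Phi(b)\ge1+\frac34b\ge(1+b/3)^2$ for $0\le b\le\frac14$.

Suppose that $u\ge0$ and $\nu(u>0)\le\frac12$. For $t>0$, the set $\{u-G>t\}$ has measure at most $\frac12$. By (6), its $\delta$-neighbourhood lies in $\{u+G>t\}$. Thus $\nu(u+G>t)\ge(1+\tau)^2\nu(u-G>t)$. Integrating against $2t\,dt$ and taking square roots gives the middle inequality in

$$
\|u\|+\|G\|\ge\|u+G\|\ge(1+\tau)\|(u-G)^+\|\ge(1+\tau)(\|u\|-\|G\|).
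$$

Hence $\|u\|\le(1+2/\tau)\|G\|\le25s\sqrt d\,\|G\|$, that is, $\|u\|^2\le6250\,ds^2\mathcal E_K(u)$.

Apply this to $u_\pm=(g-m)^\pm$, where $m$ is a median of $g$, and add. The lemma follows because $\operatorname{Var}_\nu(g)\le\|u_+\|^2+\|u_-\|^2$ and $\mathcal E_K(u_+)+\mathcal E_K(u_-)\le\mathcal E_K(g)$. $\blacksquare$

### Proof of Theorem 2

**Step 1: comparison with an exact mixture.** Let $W=\sum_{i,j}w_j^{\beta_i}\le nL$ and $z_i=W^{-1}(\beta_i/2\pi)^{d/2}(\det\Sigma)^{-1/2}$. Put

$$
h_{ij}=z_i\big(w_je^{-U_j}\big)^{\beta_i},\qquad
h_i=\sum_jh_{ij},\qquad
h_i^*=z_ie^{-\beta_if}.
$$

Then $h_{ij}=m_{ij}p_{ij}$, where $p_{ij}$ is the density of $N(\mu_j,\Sigma/\beta_i)$ and the masses $m_{ij}=w_j^{\beta_i}/W$ sum to one. By (4), the stationary density of $M^*$ is proportional to $h_i^*(x)$.

For $0<\beta\le1$ and $t_j\ge0$, we have $\max_jt_j^\beta\le(\sum_jt_j)^\beta\le\sum_jt_j^\beta$. Therefore

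$$
h_i/n\le h_i^*\le h_i. \tag{7}
$$

Let $M$ be the tempering chain with stationary density $h_i(x)$ and the same proposals as $M^*$. By (2), its gap is the infimum over $g$ of

$$
\frac{\sum_i\iint(g_i(x)-g_i(y))^2q_x(y)\min\{h_i(x),h_i(y)\}\,dx\,dy+\sum_{i<L}\int(g_i-g_{i+1})^2\min\{h_i,h_{i+1}\}}
{4\min_{t\in\mathbb R}\sum_i\int(g_i-t)^2h_i}.
$$

Normalising constants cancel, so the same formula with $h^*$ gives the gap of $M^*$. By (7), passing from $h$ to $h^*$ reduces the numerator by a factor of at most $n$ and does not increase the denominator. This standard comparison (see [MP, GLR]) gives

$$
\operatorname{SpecGap}(M^*)\ge\operatorname{SpecGap}(M)/n.
$$

**Step 2: the gap.** We apply Theorem 1 to $M$ with $\mathcal X^0=\mathbb R^d$ and $r_i=\sum_jm_{ij}$. Let $M_{ij}$ be the Metropolis kernel for $p_{ij}$ with proposal $q_x$.

A sum of minima is at most the minimum of the sums, so we may take $C_1=1$. Since $I\preceq\Sigma/\beta_i\preceq e\kappa\rho^2I$, Lemma 3 gives $C_2=6250\,e\,d\kappa\rho^2$.

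To find $C_3$ we bound two kinds of flow. Since $w_je^{-U_j}\le1$ and $z_i/z_{i+1}=e^{-1/2}$, we have $h_{ij}\ge e^{-1/2}h_{i+1,j}$. Thus

$$
\int c_{(i,j),(i+1,j)}\ge\frac{m_{i+1,j}}{4\sqrt e}\ge\frac{m_{i+1,j}}7.
$$

At level $1$, Cauchy–Schwarz and $\int h_1=r_1$ give

$$
\int c_{(1,j),(1,k)}
\ge\frac{\big(\int\sqrt{h_{1j}h_{1k}}\big)^2}{2r_1}
=\frac{m_{1j}m_{1k}}{2r_1}\,e^{-\beta_1(\mu_j-\mu_k)^\top\Sigma^{-1}(\mu_j-\mu_k)/4}
\ge\frac{m_{1j}m_{1k}}{7r_1},
$$

because $\beta_1\rho^2\le1$ and $2e<7$. (The same overlap factor appears in [Q2].)

Given a function $u$ of the label, put $\bar u=\sum_jm_{1j}u_{1j}/r_1$. Define $\Delta_{1j}=u_{1j}-\bar u$ and $\Delta_{ij}=u_{ij}-u_{i-1,j}$ for $i\ge2$. We have

$$
\frac12\sum_{j,k}(u_{1j}-u_{1k})^2\,\frac{m_{1j}m_{1k}}{r_1}=\sum_jm_{1j}\Delta_{1j}^2,
$$

so the two flow bounds give $\sum_{i,j}m_{ij}\Delta_{ij}^2\le7\,\mathcal E_{\overline M}(u)$. Since $m_{ij}$ is nonincreasing in $i$, Cauchy–Schwarz gives

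$$
\operatorname{Var}_{\overline P}(u)
\le\sum_{i,j}m_{ij}\Big(\sum_{l\le i}\Delta_{lj}\Big)^2
\le L^2\sum_{l,j}m_{lj}\Delta_{lj}^2
\le7L^2\,\mathcal E_{\overline M}(u).
$$

So we may take $C_3=7L^2$. Theorem 1, with $\theta=\phi=1$ and $\lambda=\frac12$, has $C\le7C_2C_3$. By Step 1,

$$
\operatorname{SpecGap}(M^*)\ge\frac1{7nC_2C_3}\ge\Gamma.
$$

**Step 3: sampling.** Let $\Pi$ be the stationary law of $M^*$. By (7), $h^*$ has total mass at most one, so the density of $\Pi$ is at least $h^*$. In particular, level $L$ has probability at least $\int h_L^*=1/W\ge1/(nL)$. Given level $L$, the position has law $P^*$.

The initial position has density $\psi(x)=(\beta_1/\pi)^{d/2}e^{-\beta_1|x|^2}$. From $U_j(x)\le|x|^2+\rho^2$ and $\det\Sigma\le\kappa^d$, we get $p_{1j}\ge e^{-1}(2\kappa)^{-d/2}\psi$ for every $j$. Also $r_1\ge1/W$. By (7), the initial law therefore has density at most

$$
B=e\,n^2L\,(2\kappa)^{d/2}
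$$

with respect to $\Pi$.

Next, a Metropolis kernel $K$ with target density $p$ and proposal $q_x$ is a nonnegative operator [Ba]. Indeed, dropping the rejection term and putting $g^{(t)}=g\mathbf 1_{\{p>t\}}$,

$$
\langle g,Kg\rangle_p
\ge\iint g(x)g(y)q_x(y)\min\{p(x),p(y)\}\,dx\,dy
=\int_0^\infty\!\!\iint g^{(t)}(x)g^{(t)}(y)q_x(y)\,dx\,dy\,dt\ge0,
$$

because the Gaussian kernel is positive definite. So $M^*$ is the average of a nonnegative operator and a self-adjoint contraction. Its spectrum on mean-zero functions thus lies in $[-\frac12,1-\Gamma]$. The law $\Pi_N$ after $N$ steps satisfies

$$
\|\Pi_N-\Pi\|_{\rm tv}\le\Big\|\frac{d\Pi_N}{d\Pi}-1\Big\|_{L^2(\Pi)}\le\sqrt B\,e^{-\Gamma N}.
$$

Take

$$
N=\Big\lceil\Gamma^{-1}\log\frac{4nL\sqrt B}\varepsilon\Big\rceil,\qquad
R=\Big\lceil2nL\log\frac4\varepsilon\Big\rceil.
$$

Then $\|\Pi_N-\Pi\|_{\rm tv}\le\varepsilon/(4nL)$. Each run ends at level $L$ with probability at least $1/(2nL)$, so all $R$ runs fail with probability at most $\varepsilon/4$.

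Conditioning two laws on an event of probability $r$ under one of them multiplies their $L^1$ distance by at most $2/r$. So the position returned by a successful run has law within $\varepsilon/2$ of $P^*$. The total error is at most $\varepsilon/2+2\cdot\varepsilon/4=\varepsilon$. Multiplying $N$ by $R$ gives the stated cost. $\blacksquare$

**Remark.** The choice of $\widehat Z_i$ in (4) is not essential. Jensen's inequality and (7) give $1\le W\int h_i^*\le n$. Suppose that other estimates, such as the Monte Carlo estimates of [GBZ], make the level probabilities equal up to a constant factor. The resulting stationary density is then within a factor $O(n)$ of ours, and the same proof applies with further powers of $n$.
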